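\documentclass[twoside,11pt]{amsart}
\usepackage{amssymb}

\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\D{\mathcal{D}}
\def\T{\mathcal{T}}
\def\A{\mathcal{A}}
\def\M{\mathcal{M}}
\def\RR{\mathcal{R}}
\def\G{\mathfrak{G}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Sharp recovery of high frequency wave fields]{Sharp recovery of high frequency wave fields from Gaussian beam superpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Superpositions of Gaussian beams approximate high frequency waves through caustics. For beams of order $k$ the known $L^2$ error bound is $\ep^{k/2}$, and the rate $\ep^{\lceil k/2\rceil}$ has been conjectured. We prove this rate in all dimensions, for Schr\"odinger type equations and for strictly hyperbolic equations. For the former we obtain matching upper and lower bounds for every compactly supported $L^2$ amplitude. In particular, no nonzero amplitude gives a better rate at any time. For the Schr\"odinger equation we also prove that the pointwise error, relative to the size of the field averaged on the scale of a wavelength, is $O(\ep^{\lceil k/2\rceil})$ at an arbitrary caustic, provided the arriving rays carry nonzero amplitude. This proviso cannot be removed.
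\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study the initial value problem
\begin{equation}\label{ivp}
P\psi:=-i\ep\partial_t\psi+\hat H\psi=0,\qquad \psi(0,y)=A(y)e^{iS(y)/\ep},\quad y\in\R^n,
\end{equation}
for $0\le t\le T$ and small $\ep>0$. Here $\hat H$ is a self-adjoint semiclassical differential operator with principal symbol $H(y,p)$, the phase $S$ is smooth and real, and $A$ has compact support. The main example is the Schr\"odinger operator $\hat H=-\frac{\ep^2}{2}\Delta+V(y)$.

The WKB approximation of $\psi$ fails at caustics, whereas a Gaussian beam \cite{Ra} stays regular along its whole ray. Liu and Ralston \cite{LR} approximate $\psi$ by
\begin{equation}\label{sup}
\begin{split}
\psi_k^\ep(t,y)&=(2\pi\ep)^{-n/2}\int_{\Omega(t)}\psi_{kPGB}(t,y,X)\,\delta(w(t,X))\,dX\\
&=(2\pi\ep)^{-n/2}\int\psi_{kGB}(t,y;z)\,dz .
\end{split}
\end{equation}
The first integral is over a moving domain in phase space and involves a level set function $w$. The Hamiltonian flow transforms it into the second, in which $\psi_{kGB}$ is the $k^{th}$ order beam issued from $z$. We work with the second form. For the Schr\"odinger equation, building on Tanushev's estimate of the initial error \cite{Ta}, they proved the $L^2$ error bound $\ep^{k/2-n/4}$.

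Liu, Runborg and Tanushev \cite{LRT13} improved this to $\ep^{k/2}$, also for strictly hyperbolic equations. Their computations, and the cancellation between odd order beams found by Motamed and Runborg \cite{MR}, led to the conjecture that the true rate is $\ep^{\lceil k/2\rceil}$. Zheng \cite{Zh} proved this for the Schr\"odinger equation with $k=1$. Lasser and Lubich \cite[\S5]{LL} proved a similar $O(\ep)$ bound for thawed Gaussians superposed over all of phase space. Liu, Ralston and Yin \cite{LRY} review the conjecture and remark that Zheng's method also applies to the acoustic equation.

Less is known about pointwise errors. The bounds in \cite{LRT16} are $\ep^{\lceil k/2\rceil}$ away from caustics and $\ep^{(k-n)/2}$ near them. Lafitte and Runborg \cite{LaR} treated first order beams at an explicit fold caustic of a Helmholtz equation. They found the same relative error as away from the caustic, and conjectured that this holds for more general caustics.

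This paper has two aims:
\begin{itemize}
\item[(i)] to find the size of the $L^2$ error, from above and from below, for all $k$ and all amplitudes;
\item[(ii)] to bound the pointwise error at a caustic of any type.
\end{itemize}
Throughout we write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $\|\cdot\|=\|\cdot\|_{L^2}$, and
\[
m=\lceil k/2\rceil,\qquad
\omega_\ep(A)=\big\|\min(1,\ep\langle\xi\rangle^2)^m\,\hat A(\xi)\big\| .
\]
The notation $a\lesssim b$ means $a\le Cb$ with $C$ independent of $\ep$ and $t$, and $a\asymp b$ means $a\lesssim b\lesssim a$.

For (i) we prove in Theorem \ref{main} that
\begin{equation}\label{est1}
\sup_{\ep/2\le\ep'\le\ep}\|(\psi_k^{\ep'}-\psi^{\ep'})(t)\|\asymp\omega_\ep(A)
\end{equation}
for small $\ep$, uniformly over all $A\in L^2$ supported in a fixed compact set. Here $\psi^{\ep'}$ is the solution with parameter $\ep'$. We also prove that at every time
\begin{equation}\label{est2}
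\lim_{\ep\to0}\ep^{-\lceil k/2\rceil}\|(\psi_k^\ep-\psi)(t)\|\asymp\|A\|_{H^{2m}},
\end{equation}
both sides being infinite if $A\notin H^{2m}$. So the conjectured rate holds exactly when $A\in H^{2m}$, and a better rate holds only when $A=0$.

For (ii) we consider the Schr\"odinger equation with $A\in C_0^\infty$. Theorem \ref{point} gives, for every $N$,
\begin{equation}\label{est3}
|(\psi_k^\ep-\psi)(t,y)|\lesssim\ep^{\lceil k/2\rceil}\int\frac{|\psi(t,y+\ep y')|}{(1+|y'|)^N}\,dy'+\ep^N
\end{equation}
near any point such that the rays reaching it from $\supp A$ all start where $A\ne0$. No assumption is made on the caustic. This is the analogue for \eqref{ivp} of the conjecture in \cite{LaR}. The condition on $A$ cannot be dropped, but without it \eqref{est3} holds with a comparison solution on the right. All our results concern a fixed time interval, and we do not treat the Helmholtz equation.

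The method is to send each beam back to time zero with the exact propagator \emph{before} integrating in $z$. There are no caustics at time zero, and the superposition becomes a mollifier acting on $A$. The upper bounds follow from parity, which is also the source of the gain in \cite{MR,Zh,LRT16,LL}. The leading error term is an elliptic operator of order $2m$ applied to $A$. The lower bounds follow because its lower order terms have just the form needed for unique continuation.

The paper is arranged as follows. Section 2 describes the beams and the wave packet expansion that we need. In Section 3 the superposition is pulled back to time zero. Section 4 proves \eqref{est1} and \eqref{est2}. Section 5 proves \eqref{est3} and gives two examples. In Section 6 we prove the conjectured upper bound for strictly hyperbolic equations. The appendix contains the unique continuation argument.

\section{The Gaussian beam Ansatz in stretched coordinates}

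\subsection{Beams of order $k$}
We assume that $\hat H$ is a finite sum $\sum_{l\geq0}\ep^lH_l(y,-i\ep\partial_y)$, where each $H_l$ is a polynomial in $p$ with smooth coefficients and $H=H_0$ is real. We assume that $\hat H$ is symmetric on $C_0^\infty$ and has a self-adjoint extension. We fix one for each $\ep\in(0,1]$ and put $U(t)=e^{-it\hat H/\ep}$, so that $\psi(t)=U(t)(Ae^{iS/\ep})$. A Schr\"odinger operator with any smooth real $V$ has such an extension, since it commutes with complex conjugation.

Amplitudes are supported in a fixed compact set $K$. We assume that the solutions $(x,p)(t,z)$ of
\begin{equation}\label{ray}
\dot x=H_p,\quad \dot p=-H_x,\qquad (x,p)(0,z)=(z,\nabla S(z)),
\end{equation}
exist on $[0,T]$ for $z\in K$. They then exist for $z$ in a compact neighborhood $K_1$ of $K$.

The beam construction \cite{Ra,LR} produces a formal power series $\Phi$ in $y-x(t,z)$, and a formal power series $a$ in $y-x(t,z)$ and $\ep$, such that
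\begin{equation}\label{formal}
\partial_t\Phi+H(y,\nabla\Phi)=0,\qquad P(ae^{i\Phi/\ep})=0 .
\end{equation}
Their initial values are the Taylor series at $z$ of $S(y)+\frac i2|y-z|^2$ and of $A(y)$. Put
\[
h=\sqrt\ep,\qquad u=(y-x(t,z))/h .
\]
Then $\Phi$ and $a$ are series in $h$ with coefficients that are polynomials in $u$. A superscript $[J]$ denotes truncation after $h^J$. We have $\Phi=\sum h^j\Phi_j(u)$ with $\Phi_j$ homogeneous of degree $j$. Here $\Phi_1=p\cdot u$, $\Phi_2=\frac12u\cdot Mu$, and
\begin{equation}\label{ric}
\dot\Phi_0=p\cdot H_p-H,\qquad \dot M+H_{xx}+H_{xp}M+MH_{px}+MH_{pp}M=0 .
\end{equation}
The matrix $\im M$ stays positive definite \cite{Ra}. The $k^{th}$ order beam of \cite{LR} is
\begin{equation}\label{beam}
\psi_{kGB}(t,y;z)=\rho(y-x)\,a^{[k-1]}\,e^{i\Phi^{[k+1]}/\ep}.
\end{equation}
The cutoff $\rho\in C_0^\infty$ equals $1$ near $0$, and is chosen so that $\im\Phi^{[k+1]}\ge c|y-x|^2$ on its support for $(t,z)\in[0,T]\times K_1$. For $k=1$ one may also take $\rho\equiv1$. This changes $\psi_1^\ep$ by $O(e^{-c/\ep})\|A\|$ in $L^2\cap L^\infty$ and affects none of the theorems in Sections 4--6.

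The beam has the form $\sum_{|\beta|<k}\partial^\beta A(z)\psi_\beta(t,y;z)$, with $\psi_\beta$ smooth and independent of $A$. For $A\in L^2$ we define \eqref{sup} by moving $\partial_z^\beta$ onto $\psi_\beta$.

\subsection{Propagation of wave packets}
For a polynomial $f(u)$ with coefficients smooth in $(t,z)$, set
\[
W_t[f](y)=\rho(y-x)f(u)e^{i\Phi^{[2]}/\ep},
\]
and apply $W_t$ term by term to formal series in $h$. We write $F\sim F'$ if, for all $N$, $\nu$ and $\gamma$,
\[
\|\hat H^\nu\partial_{t,z}^\gamma(F-F')\|_{L^2_y}\lesssim h^N
\]
uniformly on $[0,T]\times K_1$, whenever the series involved are truncated at a sufficiently high order. This relation is preserved by $U(\pm t)$.

The Taylor remainders of order $J$ that occur below are supported in a fixed compact set. They are bounded by $C_Jh^J\langle u\rangle^{C_J}e^{-c|u|^2}$, and they lose at most a factor $h^{-2}$ under each differentiation in $t$, $y$ or $z$. They are therefore negligible for $\sim$, as are all terms containing derivatives of $\rho$.

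Let $\A_j$ be the space of operators spanned by
\[
c(t,z)\,u^\alpha\partial_u^\gamma,\qquad |\alpha|+|\gamma|\le3j,\quad|\alpha|+|\gamma|\equiv j\pmod 2,
\]
with $c$ smooth. Since $\A_j\A_{j'}\subset\A_{j+j'}$, the formal series $1+\sum_{j\ge1}h^jR_j$ with $R_j\in\A_j$ form a group $\G$. As $j+2\le3j$ for $j\ge1$, this group contains
\[
\Theta(t)=\exp\Big(i\sum_{j\ge1}h^j\Phi_{j+2}\Big),\qquad
\Theta_k(t)=\exp\Big(i\sum_{1\le j<k}h^j\Phi_{j+2}\Big).
\]
Expanding the exponentials gives
\begin{equation}\label{exps}
\psi_{kGB}\sim W_t[\Theta_ka^{[k-1]}],\qquad
W_0[\Theta(0)f]\sim\rho(y-z)e^{iS(y)/\ep}e^{-|u|^2/2}f .
\end{equation}
The remainder in the first relation has Gaussian decay because every convex combination of $\Phi^{[2]}$ and $\Phi^{[k+1]}$ has imaginary part at least $c|y-x|^2$ on the support of the cutoff. In the second, the expanded phase $S-T_2^zS$ is real; here $T_j^z$ denotes the Taylor polynomial of degree $j$ at $z$.

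The next lemma is a form of the wave packet expansion of Hagedorn \cite{Ha} and Combescure and Robert \cite{CR}.

\begin{lem}\label{packet}
There are $R\in\G$ and invertible parity preserving linear maps $\T_0(t,z)$ on polynomials, with $\T_0^{-1}\A_j\T_0=\A_j$, such that $\T=\T_0R$ satisfies
\begin{align}
U(-t)W_t[f]&\sim W_0[\T(t)^{-1}f],\label{back}\\
\Theta(t)a(t)&=\T(t)\Theta(0)a(0).\label{amp}
\end{align}
\end{lem}

\begin{proof}
Conjugate $P$ by $e^{i\Phi^{[2]}/\ep}$ and pass to the variable $u$. Then $y$ becomes $x+hu$, the operator $-i\ep\partial_y$ becomes $p+h(-i\partial_u+Mu)$, and $-i\ep\partial_t$ becomes
\[
-ih^2\partial_t+\dot\Phi_0-p\cdot\dot x+h\big(\dot p\cdot u-\dot x\cdot(-i\partial_u+Mu)\big)+\tfrac12h^2u\cdot\dot Mu .
\]
Expand in $h$. The terms of order $h^0$ and $h^1$ vanish by \eqref{ray} and \eqref{ric}. Hence
\begin{equation}\label{conj}
PW_t[f]\sim-i\ep\,W_t\Big[\Big(\partial_t-\sum_{j\ge0}h^j\Lambda_j\Big)f\Big],
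\end{equation}
where $\Lambda_j$ is a combination of monomials $u^\alpha\partial_u^\gamma$ with $|\alpha|+|\gamma|\le j+2$ and $|\alpha|+|\gamma|\equiv j\pmod2$. In particular $\Lambda_j\in\A_j$ for $j\ge1$.

By the Riccati equation in \eqref{ric}, $\Lambda_0$ contains no term $u^\alpha$ with $|\alpha|=2$. So it preserves parity and does not raise degrees. We may therefore solve $\dot\T_0=\Lambda_0\T_0$, $\T_0(0)=1$, on each space of polynomials of bounded degree. Commutation with $\Lambda_0$ preserves the span of the $2n$ operators $u_j,\partial_{u_j}$. Their conjugates by $\T_0$ thus solve a linear system of ODEs with scalar coefficients, and form another basis of that span. It follows that conjugation by $\T_0$ preserves each $\A_j$.

Successive integration of
\[
\dot R=\sum_{j\ge1}h^j\T_0^{-1}\Lambda_j\T_0\,R,\qquad R(0)=1,
\]
gives $R\in\G$, and $\T=\T_0R$ is the formal propagator of $\partial_t-\sum h^j\Lambda_j$. The second equation in \eqref{formal} says that this operator annihilates $\Theta a$, which proves \eqref{amp}.

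Finally, let $f(s)$ be a truncation of $\T(s)\T(t)^{-1}f$. Since $W_s[f(s)]\in C_0^\infty$,
\[
U(-t)W_t[f]-W_0[f(0)]=\frac i\ep\int_0^tU(-s)PW_s[f(s)]\,ds .
\]
The right side is negligible by \eqref{conj}, which proves \eqref{back}.
\end{proof}

\section{Pulling the superposition back to time zero}
We begin with a single beam. Put $a_r=(u\cdot\nabla)^rA(z)/r!$, so that $a(0)=\sum h^ra_r$.

\begin{lem}\label{one}
There are $Q_{r,j}\in\A_j$, independent of $A$, such that, with $u=(y-z)/h$,
\begin{equation}\label{pull}
U(-t)\psi_{kGB}\sim\rho(y-z)e^{iS(y)/\ep}e^{-|u|^2/2}\sum_{r=0}^{k-1}h^r\Big(1+\sum_{j\ge k-r}h^jQ_{r,j}\Big)a_r .
\end{equation}
This holds separately for the coefficient of each $\partial^\beta A(z)$.
\end{lem}

\begin{proof}
By \eqref{amp}, $a(t)=\T_0Ga(0)$ with $G=(\T_0^{-1}\Theta(t)^{-1}\T_0)R\,\Theta(0)\in\G$. Hence
\[
a^{[k-1]}=\T_0\sum_{r<k}h^rG^{[k-1-r]}a_r .
\]
By \eqref{exps} and \eqref{back}, $U(-t)\psi_{kGB}\sim\rho\, e^{iS/\ep}e^{-|u|^2/2}f$ with $f=\Theta(0)^{-1}\T^{-1}\Theta_ka^{[k-1]}$. Since $\Theta(0)^{-1}\T^{-1}=G^{-1}\T_0^{-1}\Theta(t)^{-1}$, we obtain
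\[
f=\sum_{r<k}h^r\,G^{-1}\big(\T_0^{-1}\Theta(t)^{-1}\Theta_k(t)\T_0\big)G^{[k-1-r]}a_r .
\]
The operator acting on $a_r$ lies in $\G$. It is $1+O(h^{k-r})$, because $\Theta^{-1}\Theta_k=1+O(h^k)$ and $G^{[k-1-r]}=G+O(h^{k-r})$.
\end{proof}

Now integrate \eqref{pull} in $z$. By Minkowski's inequality the remainder stays negligible, since the factor $\ep^{-n/2}$ is a fixed power of $h$. Substitute $z=y-hu$, and write $\E f=(2\pi)^{-n/2}\int f(u)e^{-|u|^2/2}du$. Apart from the cutoff and the factor $e^{iS/\ep}$, the term with $Q_{r,j}$ becomes $h^{r+j}I_{r,j}A$, where
\begin{equation}\label{I}
I_{r,j}A(y)=\E\big[(Q_{r,j}a_r)|_{z=y-hu}\big].
\end{equation}
We multiply each $Q_{r,j}$ by a function $\chi(z)\in C_0^\infty(\operatorname{int}K_1)$ equal to $1$ near $K$. This changes nothing when $\supp A\subset K$.

The terms without $Q_{r,j}$ add up to the Fourier multiplier
\[
\E\Big[e^{-ihu\cdot\xi}\sum_{r<k}\frac{(ihu\cdot\xi)^r}{r!}\Big]=F(h|\xi|),\qquad
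F(s)=\sum_{r<k}\frac{(-s)^r}{r!}\frac{d^r}{ds^r}e^{-s^2/2}.
\]
The function $F$ is even and real analytic, and it decays rapidly. We have $F(0)=1$ and $F'(s)=\frac{(-s)^{k-1}}{(k-1)!}\frac{d^k}{ds^k}e^{-s^2/2}$. Therefore
\begin{equation}\label{F}
F(s)=1+\kappa_k(-s^2)^m+O(s^{2m+2}),\qquad
\kappa_k=\frac1{2^mm!}\begin{cases}k,&k\text{ odd},\\-1,&k\text{ even}.\end{cases}
\end{equation}

\begin{thm}\label{expand}
There are differential operators $\D_l(t)$ with smooth coefficients such that, for every $A\in C_0^\infty$ supported in $K$,
\begin{equation}\label{series}
U(-t)\psi_k^\ep(t)\sim e^{iS/\ep}\Big(A+\sum_{l\ge m}\ep^l\D_l(t)A\Big).
\end{equation}
The leading operator $\D=\D_m$ is elliptic of order $2m$ and has the form
\begin{equation}\label{D}
\D(t)=\kappa_k\Delta^m+\sum_{l<m}\ \sum_{|\sigma|\le\frac32(m-l)}c_{\sigma,l}(t,y)\,\partial^\sigma\Delta^l .
\end{equation}
\end{thm}

\begin{proof}
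In the integral over $u$, keep the cutoff $\rho(hu)$ and expand all functions of $z=y-hu$ about $y$. The remainders have fixed compact support and are small with all derivatives. In the resulting Gaussian moments the cutoff can be dropped.

By \eqref{F}, the terms without $Q_{r,j}$ give $A+\kappa_k\ep^m\Delta^mA$ plus higher integer powers of $\ep$. The other terms are
\[
h^{r+j+q}\,\E\big[(-u\cdot\nabla_z)^q(Q_{r,j}a_r)\big]_{z=y}\big/q!,\qquad r+j\ge k,\quad j\geq 1,\quad q\ge0 .
\]
The polynomial in brackets has the parity of $r+j+q$. So only even powers of $h$ survive, and these are at least $2m$. This proves \eqref{series}.

To prove \eqref{D}, let $r+j+q=2m$ and consider one monomial $c\,u^\alpha\partial_u^\gamma$ of $Q_{r,j}$. Note that $\partial_u^\gamma a_r$ is a multiple of $(u\cdot\nabla)^{r-|\gamma|}\partial^\gamma A$. Suppose that $q'$ of the $q$ derivatives fall on $c$, and put $j'=j+q'\ge1$. We get terms
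\[
c'(t,y)\,\E[u^\nu(u\cdot\nabla)^d]\,\partial^\gamma A,\qquad|\nu|+|\gamma|\le3j',\quad d+|\gamma|=2m-j' .
\]
Now $\E[u^\nu e^{u\cdot\zeta}]=\partial_\zeta^\nu e^{\zeta\cdot\zeta/2}$ is a polynomial of degree $|\nu|$ times $e^{\zeta\cdot\zeta/2}$. Its part of degree $d$ is a combination of terms $\zeta^{\nu'}(\zeta\cdot\zeta)^l$ with $|\nu'|\le|\nu|$ and $|\nu'|+2l=d$. So each of our terms is a sum of terms $c''\partial^\sigma\Delta^lA$ with $|\sigma|\le3j'$ and $|\sigma|+2l=2m-j'$. For these, $2(m-l)=|\sigma|+j'$ is positive and at least $\frac43|\sigma|$.
\end{proof}

\begin{rem}
Formula \eqref{series} is a backward error statement. Up to $O(\ep^N)$, the field $\psi_k^\ep(t)$ is the value at time $t$ of an exact solution with WKB data. The phase of these data is $S$, and their amplitude differs from $A$ by $O(\ep^m)$ in $C_0^\infty$.
\end{rem}

\section{Control of the $L^2$ error}
In this section constants are independent of $A$. Since $U(t)$ is unitary,
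\[
\|(\psi_k^\ep-\psi)(t)\|=\|E^\ep(t)A\|,\qquad E^\ep(t)A:=e^{-iS/\ep}U(-t)\psi_k^\ep(t)-A .
\]
For $A\in L^2$ supported in $K$ and $J$ large, Lemma \ref{one} gives
\begin{equation}\label{split}
E^\ep=F(h|D|)-1+\RR^\ep,\qquad
\RR^\ep=\sum_{r<k}\ \sum_{k-r\le j\le J}h^{r+j}I_{r,j}+\mathcal N^\ep ,
\end{equation}
where $D=-i\nabla$. The operator $\mathcal N^\ep$ collects the remainder in \eqref{pull} and the terms with $1-\rho$, each multiplied by $\chi(z)$. We move the derivatives $\partial_z^\beta$ from $A$ onto these kernels and apply Minkowski's inequality. This gives $\|\mathcal N^\ep A\|\lesssim h^{2m+1}\|A\|$. We use \eqref{split} to define $E^\ep$ and $\RR^\ep$ on all of $L^2$.

\begin{lem}\label{mult}
We have
\begin{equation}\label{R}
\|\RR^\ep A\|\lesssim h\|A\|,\qquad\|\RR^\ep A\|\lesssim h^{2m}\|A\|_{H^{2m-1}} .
\end{equation}
For $s=0$ and $s=2m$, the operators $\ep^{-m}E^\ep(t):H^s\to H^{s-2m}$ are uniformly bounded. As $\ep\to0$ they converge strongly to $\D(t)$, uniformly in $t$.
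\end{lem}

\begin{proof}
By \eqref{I}, $I_{r,j}A$ is a finite sum of terms $\mu(hD)\big(c(t,\cdot)\partial^\beta A\big)$. Here $|\beta|=r$, $c$ is smooth with compact support, and $\mu(\xi)=\E[u^\alpha e^{-iu\cdot\xi}]$ is a Schwartz function with the parity of $r+j$.

Since $|\mu(h\xi)|\lesssim h^{-r}\langle\xi\rangle^{-r}$, we have $h^{r+j}\|I_{r,j}A\|\lesssim h^j\|A\|$. As $j\ge1$, the first bound follows. If $r+j\ge2m$, the second bound follows from $\|I_{r,j}A\|\lesssim\|A\|_{H^r}$ and $r\le2m-1$. Otherwise $r+j=k=2m-1$. Then $\mu$ is odd, so $|\mu(h\xi)|\lesssim h|\xi|$, and $\|I_{r,j}A\|\lesssim h\|A\|_{H^{r+1}}$ with $r+1\le2m-1$.

For the last assertion we use the following limits:
\begin{gather*}
h^{-2m}(F(h|\xi|)-1)\to\kappa_k(-|\xi|^2)^m,\qquad\mu(h\xi)\to\mu(0),\\
h^{-1}\mu(h\xi)\to\nabla\mu(0)\cdot\xi\quad\text{for odd }\mu .
\end{gather*}
They are dominated by multiples of $|\xi|^{2m}$, $1$ and $|\xi|$ respectively. This gives uniform boundedness and, by dominated convergence, strong convergence. The convergence is uniform in $t$ because the functions $c(t,\cdot)\partial^\beta A$ form a compact subset of $H^{s-r}$. The limit is the coefficient of $h^{2m}$ computed in Theorem \ref{expand}.
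\end{proof}

For the lower bound we need the following fact, which is proved in the appendix.

\begin{lem}\label{ucp}
If $A\in L^2$ has compact support and $\D(t)A=0$, then $A=0$.
\end{lem}

\begin{thm}\label{main}
Let $k\ge1$, $m=\lceil k/2\rceil$, and let $\hat H$, $S$, $K$, $T$ be as in \S2.1. There are $\ep_0,c,C>0$ such that
\begin{equation}\label{two}
c\,\omega_\ep(A)\le\sup_{\ep/2\le\ep'\le\ep}\|(\psi_k^{\ep'}-\psi^{\ep'})(t)\|\le C\,\omega_\ep(A)
\end{equation}
for all $A\in L^2$ supported in $K$, all $t\in[0,T]$ and all $\ep\le\ep_0$. If $A\in H^{2m}$, then, uniformly in $t$,
\begin{equation}\label{lim}
\lim_{\ep\to0}\ep^{-m}\|(\psi_k^\ep-\psi)(t)\|=\|\D(t)A\|\asymp\|A\|_{H^{2m}} .
\end{equation}
If $A\notin H^{2m}$, the limit is $+\infty$ for every $t$.
\end{thm}

\begin{proof}
Put $\lambda(\xi)=\min(1,h\langle\xi\rangle)$, so that $\omega_\ep(A)=\|\lambda^{2m}\hat A\|$. Split $A$ at the frequency $h\langle\xi\rangle=1$ and apply one bound in \eqref{R} to each part. For $\ep/2\le\ep'\le\ep$ this gives
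\begin{equation}\label{Rb}
\|\RR^{\ep'}A\|\lesssim\|h\lambda^{2m-1}\hat A\|=\big\|\max(h,\langle\xi\rangle^{-1})\lambda^{2m}\hat A\big\| .
\end{equation}
Also $|F(s)-1|\lesssim\min(1,s)^{2m}$ for $s\geq0$. The upper bound in \eqref{two} follows.

Denote the supremum in \eqref{two} by $\mathcal E$. The function $F-1$ is analytic, satisfies \eqref{F}, and tends to $-1$ at infinity. Hence
\begin{equation}\label{avg}
\int_{1/2}^1|F(\sqrt\tau s)-1|^2d\tau\gtrsim\min(1,s)^{4m}\qquad(s\ge0).
\end{equation}
Averaging $\|(F(\sqrt{\ep'}|D|)-1)A\|^2$ over $\ep'$ and using \eqref{split}, we get
\[
\omega_\ep(A)\lesssim\mathcal E+\ep^m\|A\|+\sup_{\ep'}\|\RR^{\ep'}A\| .
\]
If $L\geq1$ and $h\le1/L$, the right side of \eqref{Rb} is at most $L^{-1}\omega_\ep(A)+L^{2m}\ep^m\|A\|$. Fixing $L$ large, we obtain
\begin{equation}\label{garding}
\omega_\ep(A)\lesssim\mathcal E+\ep^m\|A\|
\end{equation}
for all small $\ep$.

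It remains to show that $\ep^m\|A\|\lesssim\mathcal E$ for small $\ep$. If this fails, there are $\ep_j\to0$, $t_j\to t$ and $A_j$ supported in $K$ with $\|A_j\|=1$ and $\ep_j^{-m}\mathcal E_j\to0$. By \eqref{garding}, $\omega_{\ep_j}(A_j)\lesssim\ep_j^m$. Therefore
\[
\|\hat A_j\|_{L^2(\langle\xi\rangle\ge L)}\lesssim L^{-2m}+\ep_j^m\qquad\text{for all }L\geq1 .
\]
Since the supports lie in $K$, a subsequence converges in $L^2$ to some $A$ supported in $K$ with $\|A\|=1$. The functions $\ep_j^{-m}E^{\ep_j}(t_j)A_j$ tend to $0$ in $L^2$. By Lemma \ref{mult} they tend to $\D(t)A$ in $H^{-2m}$. This contradicts Lemma \ref{ucp}, and \eqref{two} is proved.

The limit in \eqref{lim} is Lemma \ref{mult} with $s=2m$. The equivalence follows on dividing \eqref{two} by $\ep^m$ and letting $\ep\to0$. Finally, suppose that $\ep^{-m}E^\ep(t)A$ is bounded in $L^2$ along a sequence $\ep\to0$. Then Lemma \ref{mult} with $s=0$ gives $\D(t)A\in L^2$, and elliptic regularity gives $A\in H^{2m}$.
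\end{proof}

\begin{rem}
The error is $\lesssim\ep^{s/2}\|A\|_{H^s}$ for $0\le s\le2m$. For $0<s<2m$ it is $O(\ep^{s/2})$ if and only if $A$ lies in the Besov space $B^s_{2,\infty}$. Indeed $\omega_\ep(A)$ is equivalent to the $K$-functional of the pair $(L^2,H^{2m})$ at $\ep^m$.
\end{rem}

\begin{rem}
For $k=1$, $F-1$ has no positive zero. Then \eqref{avg} is not needed, and \eqref{two} holds without the supremum. For $k=2$ the supremum is necessary. In that case $F(s)=(1+s^2)e^{-s^2/2}$ equals $1$ at some $s_0>0$. For fixed smooth $A_0\neq0$ and $A=A_0(y)e^{is_0y_1/h}$, \eqref{split} and \eqref{R} give an error $O(h)$, although $\omega_\ep(A)\asymp1$.
\end{rem}

\begin{rem}
Better initial data alone would not remove the error of order $\ep^m$. The evolution error $\psi_k^\ep(t)-U(t)\psi_k^\ep(0)$ has norm $\ep^m\|(\D(t)-\D(0))A\|+o(\ep^m)$. Take $H=\frac12|p|^2+V$, $S=0$, and $A\in C_0^\infty$ equal to $1$ on an open set. For $z$ in this set, \eqref{formal} gives
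\[
P\psi_{kGB}|_{t=0}\sim\rho(y-z)\big(V(y)-T^z_{k+1}V(y)\big)e^{-|u|^2/2}.
\]
By \eqref{F} with $k+2$ in place of $k$, the superposition of these residuals is $-\kappa_{k+2}\ep^{m+1}\Delta^{m+1}V+O(\ep^{m+2})$ on the set. Differentiating \eqref{series} at $t=0$ gives $\partial_t\D(0)A=-i\kappa_{k+2}\Delta^{m+1}V$ there. Unless $\Delta^{m+1}V$ vanishes on the whole set, the evolution error has exact order $\ep^m$ for all small $t>0$.
\end{rem}

\section{Pointwise errors at caustics}

\subsection{The relative error}
In this section $\hat H=-\frac{\ep^2}2\Delta+V$ with $V$ smooth and real, and $A\in C_0^\infty$. Constants may depend on the amplitudes. Write $\psi[B](t)=U(t)(Be^{iS/\ep})$ and
\[
\M_Nf(y)=\int(1+|y'|)^{-N}|f(y+\ep y')|\,dy',\qquad N>n .
\]
Since $\Delta f=2\ep^{-2}(Vf-\hat Hf)$, interior elliptic estimates and the Sobolev inequality give
\begin{equation}\label{ell}
\sup_Y|f|\lesssim\ep^{-2n}\sum_{\nu\le n}\|\hat H^\nu f\|
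\end{equation}
for each compact $Y\subset\R^n$. Apply $U(t)$ to \eqref{series}. For any $N$ and all large $L$ we obtain, locally uniformly in $y$,
\begin{equation}\label{ptseries}
(\psi_k^\ep-\psi)(t)=\sum_{l=m}^L\ep^l\,\psi[\D_l(t)A](t)+O(\ep^N).
\end{equation}
The following lemma compares solutions with different amplitudes. Its proof is that of Egorov's theorem \cite[Ch.~11]{Zw}, localized so that no growth condition on $V$ is needed.

\begin{lem}\label{egorov}
Let $\Gamma\subset[0,T]\times\R^n$ and $K'\subset K$ be compact, and let $B\in C_0^\infty$. Let $g$ range over a bounded set of smooth functions supported in $K'$. Then, on $\Gamma$,
\[
|\psi[gB]|\lesssim\M_N\psi[B]+\ep^N .
\]
If no ray $(t,x(t,z))$ with $z\in K'$ meets $\Gamma$, the first term on the right can be omitted.
\end{lem}

\begin{proof}
Put $b_0(0,y,p)=g(y)\chi_0(p-\nabla S(y))$, where $\chi_0\in C_0^\infty$ equals $1$ near $0$. Take $\supp\chi_0$ so small that all trajectories from $\{y\in K',\ p-\nabla S(y)\in\supp\chi_0\}$ exist on $[0,T]$. In the second case we also arrange that their projections miss $\Gamma$. Choose $\chi_1\in C_0^\infty(\R^n)$ equal to $1$ near the projections of all these trajectories, and define
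\[
\Op(b)f(y)=(2\pi\ep)^{-n}\iint e^{i(y-y')\cdot p/\ep}\,b(y,p)\chi_1(y')f(y')\,dy'dp .
\]
For $b\in C_0^\infty$, integration by parts in $p$ gives $|\Op(b)f|\lesssim\M_Nf$. Moreover $\Op(b)f(y)=0$ if $b(y,\cdot)=0$. Since $\chi_0$ is constant near $0$, stationary phase gives
\[
\Op(b_0(0))(Be^{iS/\ep})=gBe^{iS/\ep}+O(\ep^\infty)\quad\text{in }C_0^\infty .
\]

By the composition formula, $\frac i\ep[P,\Op(b)]$ has symbol $\mathcal Lb+\sum_{l\ge1}\ep^l\mathcal C_lb$. Here $\mathcal L=\partial_t+p\cdot\nabla_y-\nabla V\cdot\nabla_p$ is the Liouville operator, and the $\mathcal C_l$ are differential operators. Solve
\[
\mathcal Lb_0=0,\qquad\mathcal Lb_l=-\sum_{j=1}^l\mathcal C_jb_{l-j},\quad b_l(0)=0\quad(l\ge1),
\]
and put $b=\sum_{l\le L}\ep^lb_l$. All the $b_l$ are supported on the trajectories above. The kernel of $[P,\Op(b)]$ is supported in a fixed compact set, and its $C^j$ norm is $O(\ep^{L-n-j})$.

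Now $P(\Op(b)\psi[B])=[P,\Op(b)]\psi[B]$ and $\|\psi[B](t)\|=\|B\|$. For $L$ large, Duhamel's formula gives
\[
\big\|\hat H^\nu\big(\Op(b)\psi[B]-\psi[gB]\big)\big\|\lesssim\ep^{N+2n},\qquad\nu\le n .
\]
Both assertions follow from \eqref{ell}. Only finitely many derivatives of $g$ enter the constants.
\end{proof}

\begin{thm}\label{point}
Let $\Gamma\subset[0,T]\times\R^n$ be compact, and let
\[
Z=\{z\in\supp A:\ (t,x(t,z))\in\Gamma\text{ for some }t\}.
\]
If $B\in C_0^\infty$ has no zero on $Z$, then for every $N>n$
\begin{equation}\label{rel}
|\psi_k^\ep-\psi|\lesssim\ep^{\lceil k/2\rceil}\M_N\psi[B]+\ep^N\quad\text{on }\Gamma .
\end{equation}
In particular, if $A$ has no zero on $Z$, this holds with $\psi[B]=\psi$.
\end{thm}

\begin{proof}
The set $Z$ is compact. Choose $\theta\in C_0^\infty(\{B\ne0\})$ equal to $1$ near $Z$, and $B'\in C_0^\infty$ equal to $1$ on $K$. In \eqref{ptseries} write
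\[
\D_l(t)A=g_lB+g_l'B',\qquad g_l=\theta\,\D_l(t)A/B,\quad g_l'=(1-\theta)\D_l(t)A .
\]
As $t$ varies, $g_l$ and $g_l'$ range over bounded sets of smooth functions supported in $\supp A$. No ray from $\supp A\cap\supp(1-\theta)$ meets $\Gamma$. Apply the first part of Lemma \ref{egorov} to $g_l$ and the second part to $g'_l$.
\end{proof}

\begin{rem}
Let $\Gamma=\{t\}\times Y$, and let $Y'$ be a neighborhood of $Y$. The contribution of the complement of $Y'$ to $\M_N\psi[B]$ is $O(\ep^{N-n})$ on $Y$. Since $N$ is arbitrary, Young's inequality gives
\[
\|(\psi_k^\ep-\psi)(t)\|_{L^q(Y)}\lesssim\ep^{\lceil k/2\rceil}\|\psi[B](t)\|_{L^q(Y')}+\ep^N,\qquad1\le q\le\infty .
\]
So if exact solutions are $O(\ep^{-\sigma})$ near a caustic, the error there is $O(\ep^{\lceil k/2\rceil-\sigma})$. The classical values are $\sigma=1/6$ at a fold and $\sigma=1/4$ at a cusp \cite{Du}. In all cases $\M_Nf\lesssim\ep^{-n/2}\|f\|$, so the error is locally $O(\ep^{\lceil k/2\rceil-n/2})$.
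\end{rem}

\subsection{Two examples}
Let $V=0$ and $t=1$. Then $\psi[B](1,y)$ is a unimodular factor, independent of $B$, times
\[
(2\pi\ep)^{-n/2}\int B(z)\,e^{i(S(z)+|z|^2/2-y\cdot z)/\ep}\,dz .
\]

First take the perfect focus $S=-|z|^2/2$, as in \cite[\S5.2]{LR}. By \eqref{ptseries},
\[
\ep^{n/2-m}\,|(\psi_k^\ep-\psi)(1,\ep\xi)|\longrightarrow\big|\widehat{\D(1)A}(\xi)\big| ,
\]
with the unitary Fourier transform. By Lemma \ref{ucp} the limit is not identically zero when $A\ne0$. So the general bound $\ep^{\lceil k/2\rceil-n/2}$ is attained for every $k$ and $n$.

Next take $n=1$ and $S=z^3/3-z^2/2$. Then $x(1,z)=z^2$, so there is a fold at $y=0$. Let $A\in C_0^\infty$ equal $z^{2m}$ near $0$. By \eqref{D}, $\D(1)A(0)=\kappa_k(2m)!\ne0$. Since
\[
\int B(z)e^{iz^3/(3\ep)}dz=2\pi\operatorname{Ai}(0)B(0)\,\ep^{1/3}+O(\ep^{2/3}),
\]
formula \eqref{ptseries} gives $|(\psi_k^\ep-\psi)(1,0)|\asymp\ep^{m-1/6}$ for small $\ep$.

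On the other hand, split the integral for $\psi$ smoothly into dyadic pieces $|z|\approx2^{-j}$. By van der Corput's second derivative test, the $j^{th}$ piece is $O(2^{-2mj}(2^j\ep)^{1/2})$, uniformly in $y$. Summing over $j$ gives $\|\psi(1)\|_{L^\infty}\lesssim1$. Thus the fold exponent is sharp, and \eqref{rel} is false in this example with $B=A$. The hypothesis that $B$ has no zero on $Z$ cannot be removed.

\section{Strictly hyperbolic equations}
We now turn to the setting of \cite{LRT13}. Let $P$ be a strictly hyperbolic operator of order $d$ satisfying hypotheses (H1)--(H3) there. That is, its coefficients are bounded with all their derivatives, and for $p\ne0$ its principal symbol has $d$ real, uniformly simple roots $\tau=-H_\ell(t,y,p)$. The acoustic equation is the case $P=\partial_t^2-c(y)^2\Delta$. Let $P\psi=0$ with
\[
\partial_t^\nu\psi(0,y)=\ep^{-\nu}\sum_j\ep^jA_{\nu,j}(y)e^{iS(y)/\ep},\qquad0\le\nu<d .
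\]
Here the sums are finite, the $A_{\nu,j}$ are smooth and supported in $K$, and $\nabla S\ne0$ on $K$.

The approximation $\psi_k^\ep$ of \cite[\S2]{LRT13} is a sum of $d$ superpositions of beams of the form \eqref{beam}. In the $\ell^{th}$ of these, \eqref{ray} and \eqref{ric} hold with $H=H_\ell$, and $\Phi$ has the same initial value as in \S2.1. The Taylor coefficients of $\Phi$ and $a$ are determined recursively and do not depend on $k$. Those of $a$ vanish for $z\notin K$. Theorem 1 of \cite{LRT13} states that, for sufficiently small cutoffs,
\begin{equation}\label{lrt}
\ep^{d-1}\sum_{\nu<d}\|\partial_t^\nu(\psi_k^\ep-\psi)(t)\|_{H^{d-1-\nu}}\lesssim\ep^{k/2},\qquad0\le t\le T .
\end{equation}

\begin{thm}
Under the same hypotheses, \eqref{lrt} holds with $\ep^{\lceil k/2\rceil}$ on the right.
\end{thm}

\begin{proof}
Let $k$ be odd. As in \cite{LRT16}, we compare beams of different orders. By \eqref{lrt} for $k+1$, it suffices to show that
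\[
\|(\ep\partial_{t,y})^\alpha(\psi_{k+1}^\ep-\psi_k^\ep)\|\lesssim h^{k+1},\qquad|\alpha|<d .
\]
Changing a cutoff has an exponentially small effect, so we may use the same one in both terms. Fix $\ell$. By \eqref{exps}, the difference of the two beams has an expansion $W_t[\sum_{j\ge k}h^jf_j]$. The polynomial $f_j$ has the parity of $j$ and compact support in $z$. The operators $\ep\partial_t$ and $\ep\partial_y$ preserve expansions of this form. It is therefore enough to prove that, for a polynomial $f$ with smooth coefficients supported in $z\in K$,
\begin{equation}\label{cancel}
\Big\|(2\pi\ep)^{-n/2}\int W_t[f]\,dz\Big\|\lesssim\begin{cases}1&\text{always},\\ h&\text{if $f$ is odd}.\end{cases}
\end{equation}

Choose a real function $\tilde H(t,y,p)\in C_0^\infty$ equal to $H_\ell$ near the bicharacteristics. Let $\tilde U(t)$ be the unitary propagator from time $0$ to time $t$ of its semiclassical Weyl quantization. This quantization acts on $e^{ip\cdot(y-x)/\ep}g(u)$ by applying the Weyl operator $\tilde H(t,x+hu,p+hD_u)$ to $g$. For $g$ in a bounded subset of the Schwartz space, the Taylor expansion of this symbol to order $J$ leaves a remainder $O(h^{J+1})$ in $L^2_u$, as in \cite{CR}.

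So \eqref{conj} holds for $\tilde H$ with remainders measured in $L^2$, and the proof of \eqref{back} applies to $\tilde U(t)^{-1}$. Together with \eqref{exps} this gives, for $J$ large,
\[
\tilde U(t)^{-1}(2\pi\ep)^{-n/2}\int W_t[f]\,dz=e^{iS/\ep}\sum_{j\le J}h^j\,\E\big[g_j|_{z=y-hu}\big]+O_{L^2}(h),
\]
where $\sum h^jg_j=\Theta(0)^{-1}\T^{-1}f$. Each expectation is a finite sum of terms $\mu(hD)c$ with $c\in C_0^\infty$, as in Lemma \ref{mult}, and so is $O(1)$ in $L^2$. If $f$ is odd, then $g_0=\T_0^{-1}f$ is odd. The multipliers in the term $j=0$ are then odd, and that term is $O(h)$. This proves \eqref{cancel}.
\end{proof}

\section{Appendix}
We prove Lemma \ref{ucp}. Unique continuation for $\Delta^m$ with lower order terms of order at most $3m/2$ goes back to Protter \cite{Pr}. The operator \eqref{D} may have terms of order $2m-1$, but these contain enough factors of $\Delta$ for the iterated Carleman estimate to control them.

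Let $0<\delta\le1$ and $\tau\ge\delta^{-2}$, and put $\varphi=\tau y_1^2/2$ and $\lambda=\tau\delta\geq1$. In the next two estimates $C$ is independent of $\delta$ and $\tau$. For $f\in C_0^\infty$ supported in the slab $\delta\le y_1\le2\delta$, we claim that
\begin{equation}\label{carl}
\lambda^{3/2-|\sigma|}\|e^\varphi\partial^\sigma f\|\le C\delta^{1/2}\|e^\varphi\Delta f\|,\qquad|\sigma|\le2 .
\end{equation}

Put $w=e^\varphi f$ and $g=e^\varphi\Delta f$. Then $g=L_1w+L_2w$, where $L_1=\Delta+\tau^2y_1^2$ is symmetric and $L_2=-\tau(2y_1\partial_1+1)$ is antisymmetric. Since $[L_1,L_2]=-4\tau\partial_1^2+4\tau^3y_1^2$, we have
\[
\|g\|^2=\|L_1w\|^2+\|L_2w\|^2+\langle[L_1,L_2]w,w\rangle\ge\|L_1w\|^2+4\tau\lambda^2\|w\|^2 .
\]
Hence $\lambda^{3/2}\|w\|\le\frac12\delta^{1/2}\|g\|$. Using $\lambda\delta\ge1$, we also get
\[
\|\Delta w\|\le\|g\|+4\lambda^2\|w\|\le3(\lambda\delta)^{1/2}\|g\| .
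\]
By Plancherel's theorem, $\lambda^{3/2-|\sigma|}\|\partial^\sigma w\|\le C\delta^{1/2}\|g\|$ for $|\sigma|\le2$. Now $e^\varphi\partial^\sigma f=(\partial-\nabla\varphi)^\sigma w$, and on the slab $|\nabla\varphi|\le2\lambda$ and $|\nabla^2\varphi|\le\lambda^2$. This proves \eqref{carl}.

Let $l<m$ and $|\sigma|\le\frac32(m-l)$. Write $\sigma$ as a sum of $m-l$ multi-indices of length at most $2$, and apply \eqref{carl} once for each. Since $\lambda\ge1$, we obtain
\begin{equation}\label{iter}
\|e^\varphi\partial^\sigma\Delta^lf\|\le C\delta^{1/2}\|e^\varphi\Delta^mf\| .
\end{equation}
The coefficients in \eqref{D} are bounded. So we can fix $\delta$ so small that the lower order terms are absorbed. This gives $\|e^\varphi\Delta^mf\|\le C\|e^\varphi\D(t)f\|$, and then, by \eqref{iter} with $\sigma=0$ and $l=0$,
\begin{equation}\label{carlD}
\|e^\varphi f\|\le C\|e^\varphi\D(t)f\|\qquad\text{for all }\tau\ge\delta^{-2}.
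\end{equation}
The choice of $\delta$ is not affected by translating the coefficients.

Suppose now that $A\ne0$ has compact support and $\D(t)A=0$. By ellipticity $A$ is smooth. Translate so that the maximum of $y_1$ on $\supp A$ is $2\delta$. Apply \eqref{carlD} to $f=\theta(y_1)A$, where $\theta$ is smooth, vanishes for $y_1\le\delta$, and equals $1$ for $y_1\ge3\delta/2$. Then $\D(t)f$ is supported in $\delta\le y_1\le3\delta/2$. For $\delta'\in(3\delta/2,2\delta)$ we obtain
\[
\|A\|_{L^2(y_1>\delta')}\le C e^{-\tau(\delta'^2-9\delta^2/4)/2}\|\D(t)f\|\longrightarrow0\qquad(\tau\to\infty).
\]
So $A$ vanishes for $y_1>\delta'$, which is a contradiction. \qed

\end{document}
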